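\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ov}{\overline}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hs}{Hs}

\begin{document}
\title{Polylogarithmic complexes with modulus}
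\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic zero. To the modulus $t^m$ we attach a quotient of Goncharov's polylogarithmic complex of $F((t))$, and we compute the cohomology of its infinitesimal part in every weight and degree. The answer is the relative $K$-theory of $F[t]/(t^m)$, together with one explicit summand in each degree below the weight. This proves the infinitesimal analogue of Goncharov's conjecture, in a form in which the arguments may degenerate to $0$, $1$ and $\infty$.

We also obtain explicit cocycles for all classes, explicit functional equations in all weights, and a polylogarithmic resolution of the limit of the additive Chow groups of zero-cycles.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The rational motivic cohomology of a field $F$ is expected to have two descriptions by generators and relations. One is Bloch's complex of algebraic cycles. The other, far smaller, is Goncharov's complex $\Gamma(F,n)$, which is built from classical polylogarithms \cite{G1}. Goncharov conjectured that $H^i(\Gamma(F,n))$ is the Adams eigenspace $K_{2n-i}(F)^{(n)}_\Q$. In weight two this is a theorem of Suslin; for weight three see \cite{KRS}.

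Both descriptions should have infinitesimal versions for $A=F[t]/(t^m)$. In characteristic zero the groups to be recovered are known from cyclic homology \cite{Goodwillie,Ca1}:
\[
K_{2n-i}(A,(t))^{(n)}\cong(\Omega_F^{i-1})^{\oplus(m-1)},\qquad 1\le i\le n.
\]
On the side of cycles, Bloch--Esnault \cite{BE} and R\"ulling \cite{Ru} obtained the groups with $i=n$, and Park \cite{Park} constructed a regulator for $i=n-1$. Krishna and Levine \cite{KL} developed the general theory of additive higher Chow groups. They proposed that a motivic theory with modulus should account for relative $K$-theory in all degrees.

On the side of polylogarithms, Cathelineau \cite{Ca2} defined a first-order version of $\Gamma(F,n)$ and conjectured that it resolves $\Omega_F^{n-1}$. He proved this for $n\le3$. Bloch and Esnault \cite{BE} constructed the additive dilogarithm and asked for higher weights. Goncharov \cite{G2} predicted that the polylogarithmic complex of the dual numbers computes their relative $K$-theory. \"Unver proved the weight two statement for every $m$ \cite{U1} and constructed higher additive polylogarithms for $m=2$ \cite{U2}. The statement in all weights and degrees appears as an expectation in his survey \cite{U3}.

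We prove such a statement for all $n$, $m$ and $F$ of characteristic zero. We construct a complex $\Gamma(K|m,n)$ of Goncharov's shape for $K=F((t))$. Its generators $\{a\}_j$ depend only on the classes of $a$ and $1-a$ modulo $1+t^mF[[t]]$. Its infinitesimal part $\Gamma^\circ(K|m,n)$ is the kernel of specialization at $t=0$. Theorem~\ref{thm:main} and corollary~\ref{cor:K} give
\[
H^i(\Gamma^\circ(K|m,n))\cong
\begin{cases}
K_{2n-i}(A,(t))^{(n)}\oplus\Omega_F^{i-1}&1\le i<n,\\
K_n(A,(t))^{(n)}&i=n.
\end{cases}
\]
For $i<n$ the $K$-theory summand is spanned by the cocycles
\[
\{ct^w\}_{n-i+1}\otimes x_1\wedge\dots\wedge x_{i-1},\qquad (n-i)m<w<(n-i+1)m,
\]
with $c,x_j\in F^\times$. The exponent $w=(n-i)m$ gives the other summand. We assume nothing about the unknown cohomology of $\Gamma(F,n)$.

The new point is to admit arguments that vanish at $t=0$. Their polylogarithms span an ideal in an infinitesimal neighbourhood of $A$ inside a monoid algebra, and Goncharov's differential becomes the de Rham differential. A Poincar\'e lemma then computes the cohomology of this subcomplex, and the remaining arguments contribute an acyclic Koszul complex. Several ingredients are borrowed. Our coefficient algebra is the de Rham form of the logarithm sheaf of Beilinson--Deligne \cite{BD}. Steinberg relations with small arguments are used for Milnor $K$-theory in \cite{BK}. The description of additive polylogarithms by lifting to a higher modulus is \"Unver's.

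We should say what is not proved. We do not compare our complexes with cycle complexes, so the cycle-theoretic conjectures of \cite{KL} are not settled here. Nor do we show that arguments with $a(0)\neq0,1,\infty$ suffice, as the original conjectures of Cathelineau and Goncharov require. Finally, our relations are defined as in Zagier's work \cite{Z}, by the vanishing of a differential and of a polylogarithm. Injectivity of the regulator in degree one is therefore part of the definition. The condition on the polylogarithm becomes redundant in the limit over $m$ (corollary~\ref{cor:limit}).

Section~\ref{sec:complexes} defines the complexes and states the main theorem. Section~\ref{sec:horizontal} contains the de Rham computations. In section~\ref{sec:realization} we realize polylogarithms in the de Rham complex and prove the theorem. The consequences are drawn in section~\ref{sec:applications}. Section~\ref{sec:nondegenerate} gives an obstruction, from weight seven on, to replacing degenerate arguments by products of linear forms.

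\section{Polylogarithmic complexes}\label{sec:complexes}

\subsection{Notation}
Fix a field $F$ of characteristic zero and an integer $m\ge1$. Put
\[
O=F[[t]],\quad K=F((t)),\quad I=t^mO,\quad A=O/I,\quad K^\flat=K\setminus\{0,1\}.
\]
Differentials are absolute. Unadorned tensor, symmetric and exterior powers are over $\Q$, and multiplicative groups occurring in them are tensored with $\Q$. For $a\in K$ we write $a(0)\in\mathbb P^1(F)$ for its value at $t=0$.

Every $x\in K^\times$ has a unique expression $x=t^rc\exp(u+h)$ with $c\in F^\times$, $h\in I$, and $u\in tF[t]$ of degree $<m$. With a variable $\lambda$ standing for $\log t$, set
\[
\tilde x=t^rc\exp(u),\qquad h(x)=h,\qquad \log x=r\lambda+u+h\in O[\lambda].
\]
All three are homomorphisms in $x$.

Let $V=(K^\times/(1+I))\otimes\Q$, and let $\bar x$ be the class of $x$. Then $V=V_0\oplus U$, where $V_0=F^\times_\Q\oplus\Q\bar t$ and $U$ is the image of $1+tO$. The linear map
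\[
\lg:V\to O[\lambda],\qquad \lg\bar x=\log\tilde x,
\]
identifies $U$ with $tA$.

\subsection{Goncharov's complex}
For $n\ge2$ let $\sB_n(F)$ be Goncharov's group \cite{G1}, tensored with $\Q$. It is generated by symbols $\{x\}_n$ for $x\in\mathbb P^1(F)$, with $\{0\}_n=\{\infty\}_n=0$. There are well-defined maps
\[
\delta\{x\}_2=(1-x)\wedge x,\qquad \delta\{x\}_n=\{x\}_{n-1}\otimes x\quad(n\ge3),
\]
which vanish for $x=0,1,\infty$. By the duplication relation, $\{1\}_n$ is a rational multiple of $\{-1\}_n$. Thus the symbols with $x\ne0,1,\infty$ span $\sB_n(F)$. The main theorem uses no other property of these groups.

Let $\Gamma_0(n)$ be the complex
\[
\sB_n(F)\to\sB_{n-1}(F)\otimes V_0\to\dots\to\sB_2(F)\otimes\Lambda^{n-2}V_0\to\Lambda^nV_0
\]
in degrees $1,\dots,n$. With $F^\times$ in place of $V_0$ this is $\Gamma(F,n)$, so
$\Gamma_0(n)\cong\Gamma(F,n)\oplus\Gamma(F,n-1)[-1]$.

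\subsection{The additive polylogarithm}
Let $\theta=t\,d/dt$ act on $O[\lambda]$, with $\theta\lambda=1$. It is surjective with kernel $F$. Call an element \emph{normalized} if it vanishes at $t=\lambda=0$. For $a\in K^\flat$ define normalized elements $L_j(a)\in O[\lambda]$ by
\[
L_1(a)=-\log(1-a),\qquad \theta L_j(a)=L_{j-1}(a)\,\theta\log a .
\]
For $a\in tO$ we have $L_j(a)=\sum_{k\ge1}a^k/k^j$.

\begin{defn}
For $n\ge2$, the \emph{additive polylogarithm} $\li_n(a)\in(O/I^n)[\lambda]$ is
\[
\li_n(a)=\sum_{k=0}^{n-1}\frac{(-h(a))^k}{k!}L_{n-k}(a)+\frac1{n!}(\lg\bar a)^{n-1}\lg(\ov{1-a}).
\]
\end{defn}

\begin{ex}
For $n=m=2$ and $x\ne0,1$ one finds
\[
\li_2(x+bt)=\frac{b^3}{6x^2(1-x)^2}\,t^3 .
\]
Up to a constant this is the additive dilogarithm of \cite{U1}.
\end{ex}

\subsection{The complex with modulus}

\begin{defn}\label{defn:B}
We define $\sB_n(K|m)$ by induction on $n\ge2$. On $\Q[K^\flat]$ consider $\li_n$ and the linear maps
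\[
\spe\{a\}=\{a(0)\}_n\in\sB_n(F),\qquad
\delta\{a\}=\begin{cases}\ov{1-a}\wedge\bar a\in\Lambda^2V&n=2,\\
\{a\}_{n-1}\otimes\bar a\in\sB_{n-1}(K|m)\otimes V&n\ge3.\end{cases}
\]
Set
\[
\sB_n(K|m)=\Q[K^\flat]/(\ker\delta\cap\ker\spe\cap\ker\li_n),
\]
and write $\{a\}_n$ for the class of $\{a\}$.
\end{defn}

We obtain a complex $\Gamma(K|m,n)$ in degrees $1,\dots,n$:
\[
\sB_n(K|m)\to\sB_{n-1}(K|m)\otimes V\to\dots\to\sB_2(K|m)\otimes\Lambda^{n-2}V\to\Lambda^nV.
\]
The differential sends $\{a\}_j\otimes\zeta$ to $\{a\}_{j-1}\otimes\bar a\wedge\zeta$ if $j\ge3$, and to $\ov{1-a}\wedge\bar a\wedge\zeta$ if $j=2$.

Write $v_{(0)}$ for the component of $v\in V$ in $V_0$. For $a(0)=0,1,\infty$ respectively, we have $(\ov{1-a})_{(0)}=0$, $\bar a_{(0)}=0$, and $(\ov{1-a})_{(0)}=\bar a_{(0)}$. Thus
\begin{equation}\label{eqn:degenerate}
(\ov{1-a})_{(0)}\wedge\bar a_{(0)}=0\qquad\text{if }a(0)\in\{0,1,\infty\}.
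\end{equation}
It follows that $\spe$ and the projection $V\to V_0$ define a surjective map of complexes $\Gamma(K|m,n)\to\Gamma_0(n)$. Its kernel is the \emph{infinitesimal part} $\Gamma^\circ(K|m,n)$.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $1\le i\le n$. There is an isomorphism
\[
\bigoplus_{\substack{w\ge1\\ \lfloor w/m\rfloor=n-i}}\Omega_F^{i-1}\xrightarrow{\ \sim\ }H^i(\Gamma^\circ(K|m,n)).
\]
For $c,x_1,\dots,x_{i-1}\in F^\times$, it sends the form $c\,d\log x_1\wedge\dots\wedge d\log x_{i-1}$ in the summand $w$ to the class of
\[
\begin{cases}
\{ct^w\}_{n-i+1}\otimes\bar x_1\wedge\dots\wedge\bar x_{i-1}&i<n,\\
\ov{\exp(-ct^w)}\wedge\bar x_1\wedge\dots\wedge\bar x_{n-1}&i=n.
\end{cases}
\]
\end{thm}

The proof is completed in \S\ref{subsec:proof}.

\section{Horizontal sections}\label{sec:horizontal}

\subsection{The truncated de Rham complex}
Let $\omega$ be the algebra of continuous forms with logarithmic poles,
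\[
\omega^i=(\Omega^i_F\oplus d\log t\wedge\Omega^{i-1}_F)[[t]].
\]
Let $\sD(n)$ be the complex
\[
t\omega^0/I^n\omega^0\to t\omega^1/I^{n-1}\omega^1\to\dots\to t\omega^{n-1}/I\omega^{n-1}
\]
in degrees $1,\dots,n$. It is graded by the exponent $w$ of $t$.

\begin{lem}\label{lem:dR}
The inclusions of the subspaces $t^w\Omega_F^{i-1}$ identify $H^i(\sD(n))$ with their direct sum over $w\ge1$ with $\lfloor w/m\rfloor=n-i$.
\end{lem}

\begin{proof}
For $\alpha\in\Omega_F^*$ we have $d(t^w\alpha)=t^wd\alpha+wt^wd\log t\wedge\alpha$. So for $w\ge1$ the part of $\omega^j$ of exponent $w$ is $t^w\Omega_F^j\oplus d(t^w\Omega_F^{j-1})$, and $d$ is injective on the first summand. The complex $\sD(n)$ retains exactly the terms with $j\le n-1-\lfloor w/m\rfloor$.
\end{proof}

\subsection{A Poincar\'e lemma}
Define $\nabla:V\to\omega^1$ by $\nabla\bar x=d\log\tilde x$. Consider the graded-commutative algebra
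\[
\sE=\omega\otimes SV\otimes\Lambda V,
\]
with $SV$ in degree zero. Write $\hat v$ for the copy of $v\in V$ in $\Lambda^1V$. There are two anticommuting differentials $D$ and $\partial$ on $\sE$, both derivations, given by
\[
D|_\omega=d,\quad Dv=-\nabla v,\quad D\hat v=0;\qquad
\partial|_\omega=0,\quad\partial v=\hat v,\quad\partial\hat v=0.
\]
In particular $\partial(v^k)=kv^{k-1}\otimes v$ in $S^{k-1}V\otimes V$. Both differentials preserve $t\sE$ and the filtration
\[
\Fil^n\sE=\bigoplus_{i,k,r}I^{n-i-k-r}\omega^i\otimes S^kV\otimes\Lambda^rV,
\]
where $I^j=O$ for $j\le0$.

The degree zero part of $\sE$ is the ring $\Sigma=O\otimes SV$. It is filtered by the powers of the ideal $\fn=(I,V)$. Let $G_n\subset\Sigma/\fn^n$ be the kernel of $D$ in degree zero of $\sE/\Fil^n$. It is a subring. Let $P_n\subset G_n$ be the ideal of elements represented in $t\Sigma$. Thus $P_1=tA=U$. Finally set
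\[
W=\ker(\nabla:A\otimes V\to\omega^1/I\omega^1).
\]

\begin{lem}\label{lem:Koszul}
The image of $t\omega\otimes SV$ in $\sE/\Fil^n$, with differential $D$, is a resolution of $P_n$. For $k<n$,
\[
\gr^kG_n=\bigoplus_{j=0}^kI^j/I^{j+1}\otimes_AS_A^{k-j}W=S^k_A(I/I^2\oplus W).
\]
The submodule $\gr^kP_n$ is obtained by replacing $A$ with $tA$ in the summand $j=0$.
\end{lem}

\begin{proof}
Since $d(I^j\omega^i)\subset I^j\omega^{i+1}$, the exterior derivative acts by zero on the graded pieces. Hence
\[
\gr^k(\omega\otimes SV)=\bigoplus_{j=0}^kI^j/I^{j+1}\otimes_A\mathcal K_{k-j},
\]
where $\mathcal K_l$ is the Koszul complex of $-\nabla$, with terms
\[
\Lambda^i_A(\omega^1/I\omega^1)\otimes_AS_A^{l-i}(A\otimes V).
\]
The $A$-module $\omega^1/I\omega^1$ is free, and it is generated by $d\log t$ and the $d\log c$ with $c\in F^\times$. So $\nabla$ is a split surjection, and $\mathcal K_l$ is homotopy equivalent over $A$ to $S_A^lW$ in degree zero.

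For $t\omega\otimes SV$ the same description holds, with $tA$ in the summand $j=0$. In both cases every graded piece has cohomology only in degree zero. This gives all the assertions.
\end{proof}

The differential $\partial$ defines a complex in degrees $1,\dots,n$,
\[
\sP(n):\quad P_n\to P_{n-1}\otimes V\to\dots\to P_1\otimes\Lambda^{n-1}V.
\]
For $y\in\Sigma/\fn^j$, let $y_0\in O/I^j$ be its component in $S^0V$.

\begin{prop}\label{prop:Poincare}
The map
\[
\pi:\sP(n)\to\sD(n),\qquad y\otimes v_1\wedge\dots\wedge v_r\mapsto y_0\,\nabla v_1\wedge\dots\wedge\nabla v_r,
\]
is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let $\sC$ be the image of $t\sE$ in $\sE/\Fil^n$, with differential $D+\partial$ and with degrees raised by one. Apply lemma~\ref{lem:Koszul} with $n-r$ in place of $n$, and tensor with $\Lambda^rV$. This shows that the inclusion $\sP(n)\subset\sC$ is a quasi-isomorphism.

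Now fix $i$ and $l=k+r$ with $i+l<n$. With the differential $\partial$, the corresponding part of $\sC$ is
\[
t\omega^i/I^{n-i-l}\omega^i\otimes\bigoplus_{k+r=l}S^kV\otimes\Lambda^rV.
\]
This is exact for $l>0$. So the inclusion $\sD(n)\subset\sC$ is also a quasi-isomorphism.

The homomorphism of $\omega$-algebras $\sE\to\omega$ given by $v\mapsto0$ and $\hat v\mapsto\nabla v$ is compatible with the differentials and the filtrations. It induces a left inverse $\sC\to\sD(n)$ of the second inclusion. This left inverse is a quasi-isomorphism, and its restriction to $\sP(n)$ is $\pi$.
\end{proof}

\subsection{The monoid algebra}
Let $B$ be the $\Q$-algebra of the monoid $(O\setminus\{0\})/(1+I)$, with basis elements $\an x$. It is the polynomial ring over $\Q[A^\times]$ in the variable $\an t$. Let $\fa$ be the kernel of the surjection $B\to A$.

The elements $\tilde x\exp(\bar x)\in\Sigma/\fn^n$ are killed by $D$, and they reduce to $x$ modulo $\fn$. They therefore define a ring homomorphism
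\[
\phi:B/\fa^n\to G_n,\qquad \phi\an x=\tilde x\exp(\bar x).
\]

\begin{prop}\label{prop:monoid}
The map $\phi$ is an isomorphism. It identifies the ideal generated by $\an t$ with $P_n$.
\end{prop}

\begin{proof}
We first show that $\phi$ induces a bijection $\fa/\fa^2\to I/I^2\oplus W$. The homomorphism $B\to O/I^2$, $\an x\mapsto\tilde x$, gives a map of conormal complexes
\[
[\fa/\fa^2\to\Omega^1_B\otimes_BA]\longrightarrow[I/I^2\to\Omega^1_{F[t]}\otimes_{F[t]}A].
\]
Both $B$ and $F[t]$ are filtered colimits of smooth $\Q$-algebras. So both complexes compute the truncated cotangent complex of $A$ over $\Q$, and the map is a quasi-isomorphism.

The map $\fa/\fa^2\to I/I^2$ is onto, because $\an t^m\mapsto t^m$. Its kernel is therefore identified by $d$ with the kernel $W'$ of
\[
(A\otimes A^\times)\oplus A\,d\an t\longrightarrow(A\otimes_F\Omega^1_F)\oplus A\,dt.
\]
On $W'$ the map $\phi$ is induced by the identity of $A\otimes A^\times$ and by $d\an t\mapsto t\otimes\bar t$. Both $W'$ and $W$ project isomorphically onto the kernel of $A\otimes A^\times\to A\otimes_F\Omega^1_F$. Hence $W'\cong W$, which proves the claim.

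By lemma~\ref{lem:Koszul}, the composite
\[
S^k_A(\fa/\fa^2)\to\fa^k/\fa^{k+1}\to\gr^kG_n
\]
is now bijective for $k<n$. The first arrow is surjective, so both are bijective. Thus $\phi$ is an isomorphism.

Clearly $\phi\an t\,G_n\subset P_n$. By lemma~\ref{lem:Koszul}, $\gr P_n$ is the ideal of $\gr G_n$ generated by $t\in A$ and $t^m\in I/I^2$. These are the classes of $\phi\an t$ in $\gr^0$ and of $\phi\an t^m$ in $\gr^1$. So equality holds.
\end{proof}

\section{The de Rham realization of polylogarithms}\label{sec:realization}

\subsection{Polylogarithmic sections}
For $x\in K^\times$ put $\ell(x)=\bar x-h(x)\in\fn$. Then $D\ell(x)=-d\log x$. For $a\in K^\flat$ and $n\ge1$ define
\[
\sL_n(a)=\sum_{j=1}^nL_j(a)\frac{\ell(a)^{n-j}}{(n-j)!}\in\Sigma[\lambda],\qquad
s_n(a)=-\frac{\bar a^{\,n-1}}{(n-1)!}\otimes\ov{1-a}.
\]
Let $\epsilon:SV\to\Sigma[\lambda]$ be the ring homomorphism with $\epsilon(v)=v+\lg v$. In the space
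\[
E_n=(S^{n-1}V\otimes V)\oplus(\Sigma/\fn^n)[\lambda]
\]
we consider the elements
\[
e_n(a)=(s_n(a),\sL_n(a)),\qquad \kappa(f)=(\partial f,\epsilon(f))\quad(f\in S^nV).
\]
We extend functions of $a$ linearly to $\Q[K^\flat]$. The map $\kappa$ is injective.

For $n\ge2$, let $\partial:E_n\to E_{n-1}\otimes V$ act on the factor $S^{n-1}V$ of the first summand and on $SV$ in the second. Then
\begin{equation}\label{eqn:partial}
\partial e_n(a)=e_{n-1}(a)\otimes\bar a,\qquad \partial\kappa(f)=(\kappa\otimes1)(\partial f).
\end{equation}

The component of $y\in P_n$ in $S^{n-1}V$ lies in $tA\otimes S^{n-1}V=S^{n-1}V\otimes U$. Using it as first coordinate, we regard $P_n$ as a subspace of $E_n$. This is compatible with $\partial$.

\begin{lem}\label{lem:horizontal}
Let $\xi\in\Q[K^\flat]$ and $f\in S^nV$. If the first coordinate of $e_n(\xi)-\kappa(f)$ lies in $S^{n-1}V\otimes U$, then $e_n(\xi)-\kappa(f)\in P_n$.
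\end{lem}

\begin{proof}
Let $\iota$ be contraction with $t\,d/dt$ on $\omega\otimes SV$, and put $\Theta=D\iota+\iota D$. The operator $\Theta$ multiplies the coefficient of $t^w$ by $w$, up to terms of lower degree in $SV$. So it is bijective on $t\omega^i\otimes SV$. Extend it to a derivation of $\Sigma[\lambda]$ by $\Theta\lambda=1$. It is injective on normalized elements, since the highest component in $SV$ of an element of its kernel is killed by $\theta$.

Set
\[
\eta_n(a)=-\frac{\ell(a)^{n-1}}{(n-1)!}\,d\log(1-a).
\]
This is $D$-closed, because $d\log a\wedge d\log(1-a)=0$. As $\Theta\ell(a)=-\theta\log a$, the sum for $\Theta\sL_n(a)$ telescopes to $\iota\eta_n(a)$. Also $\Theta\epsilon(f)=0$. Put
\[
y=\sL_n(\xi)-\epsilon(f)+f,\qquad \eta=\eta_n(\xi)+Df.
\]
Then $y$ is normalized, $\Theta y=\iota\eta$, $D\eta=0$, and $\eta\in\Fil^n\sE$.

Let $s=s_n(\xi)-\partial f$. Modulo $t$, the form $\eta$ equals $(1\otimes\nabla)s$. Since $\nabla U\subset t\omega^1$, the hypothesis gives $\eta\in t\omega^1\otimes SV$. Choose $y'\in t\Sigma$ with $\Theta y'=\iota\eta$. Both $y$ and $y'$ are normalized, so $y=y'$. Moreover
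\[
\Theta Dy=D\iota\eta=\Theta\eta,
\]
so $Dy=\eta$. Thus $y$ represents an element of $P_n$. As $f\in\fn^n$, this element is the second coordinate of $e_n(\xi)-\kappa(f)$. By the definitions, its component in $S^{n-1}V$ is $(1\otimes\lg)s$, as required.
\end{proof}

\begin{lem}\label{lem:small}
We have $\kappa^{-1}(P_n)=S^nU$. For $0\neq a\in tO$, the element $e_n(a)$ lies in $P_n$, and
\begin{equation}\label{eqn:small}
e_n(a)=\sum_{k\ge1}k^{-n}\phi\an{a^k}.
\end{equation}
These elements span $P_n$.
\end{lem}

\begin{proof}
We have $\partial f\in S^{n-1}V\otimes U$ exactly when $f\in S^nU$. Also $\ov{1-a}\in U$ for $a\in tO$. So the two statements about membership in $P_n$ follow from lemma~\ref{lem:horizontal}.

Formula \eqref{eqn:small} follows from $\phi\an{a^k}=a^k\exp(k\ell(a))$ by expanding the exponential. The sum is finite, since $\phi\an b=0$ for $b\in I^n$. By descending induction on the valuation, each $\phi\an a$ with $a\in tO$ is a combination of the $e_n(b)$ with $b\in tO$. Now use proposition~\ref{prop:monoid}.
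\end{proof}

\subsection{The realized complex}
For $n\ge2$ put
\[
T_n=\bigoplus_{k=0}^{n-2}\sB_{n-k}(F)\otimes S^kU.
\]
If $a\in K^\flat$ is a unit of $O$, write $\bar a=\ov{a(0)}+u$ with $u\in U$, and set
\[
\tau_n(a)=\sum_{k=0}^{n-2}\{a(0)\}_{n-k}\otimes\frac{u^k}{k!}.
\]
Otherwise set $\tau_n(a)=0$. The component $k=0$ of $\tau_n$ is $\spe$. Let $M_n$ be the image of
\[
\rho_n=(\tau_n,e_n):\Q[K^\flat]\to T_n\oplus E_n/\kappa(S^nV).
\]

\begin{prop}\label{prop:structure}
There is an exact sequence
\[
0\to P_n/\kappa(S^nU)\to M_n\to T_n\to0.
\]
\end{prop}

\begin{proof}
Take $a=x\exp(qu)$ with $x\in F\setminus\{0,1\}$ and $u\in tO$, and let $q$ vary in $\Q$. Separating the powers of $q$ shows that $\tau_n$ is surjective. By lemma~\ref{lem:small}, the arguments in $tO$ span a copy of $P_n/\kappa(S^nU)$ in the kernel of $M_n\to T_n$.

Suppose that $\xi=\sum c_\nu\{a_\nu\}$ satisfies $\tau_n(\xi)=0$. Regard the component of $s_n(\xi)$ in $S^{n-1}V\otimes V_0$ as a polynomial $1$-form in the variables $V_0$, with parameters $U$. Its exterior derivative is a constant multiple of
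\[
\sum_\nu c_\nu\,\bar a_\nu^{\,n-2}\otimes(\ov{1-a_\nu})_{(0)}\wedge(\bar a_\nu)_{(0)}.
\]
By \eqref{eqn:degenerate}, only the terms with $x_\nu=a_\nu(0)\neq0,1,\infty$ contribute. For these write $\bar a_\nu=\bar x_\nu+u_\nu$. The part of degree $k$ in $U$ is then a constant multiple of
\[
\sum_\nu c_\nu\,u_\nu^k\,\bar x_\nu^{\,n-2-k}\otimes\ov{1-x_\nu}\wedge\bar x_\nu.
\]
Up to a constant, this is the image of the $k$th component of $\tau_n(\xi)$ under the iterated map $\delta$. So it vanishes.

The $1$-form is thus closed. It is therefore the differential, in the variables $V_0$, of some $f\in S^nV$. Lemma~\ref{lem:horizontal} gives $e_n(\xi)-\kappa(f)\in P_n$.
\end{proof}

For $n\ge3$ define $\partial:T_n\to T_{n-1}\otimes V$ by
\[
\partial(\{x\}_j\otimes f)=\{x\}_{j-1}\otimes f\otimes\bar x+\{x\}_j\otimes\partial f,
\]
omitting the first term when $j=2$. Together with \eqref{eqn:partial}, this gives a map $M_n\to M_{n-1}\otimes V$ sending $\rho_n(a)$ to $\rho_{n-1}(a)\otimes\bar a$. The projection $V\otimes V\to\Lambda^2V$ gives a map $M_2\to\Lambda^2V$ sending $\rho_2(a)$ to $\ov{1-a}\wedge\bar a$. We obtain a complex
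\[
\sM(n):\quad M_n\to M_{n-1}\otimes V\to\dots\to M_2\otimes\Lambda^{n-2}V\to\Lambda^nV.
\]
Let $\sM^\circ(n)$ be the kernel of the specialization map $\sM(n)\to\Gamma_0(n)$.

We map $\sP(n)$ to $\sM^\circ(n)$ by $P_j\to M_j$ for $j\ge2$, and by $u\otimes\zeta\mapsto-u\wedge\zeta$ on the last term $U\otimes\Lambda^{n-1}V$. This is a map of complexes. Indeed, it suffices to check this on the generators $e_j(a)$ with $a\in tO$, and $e_1(a)=-\ov{1-a}$ in $P_1=U$.

\begin{prop}\label{prop:qis}
The map $\sP(n)\to\sM^\circ(n)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By proposition~\ref{prop:structure} and \eqref{eqn:partial}, its kernel is
\[
S^nU\to S^{n-1}U\otimes V\to\dots\to S^2U\otimes\Lambda^{n-2}V\to\ker(U\otimes\Lambda^{n-1}V\to\Lambda^nV).
\]
This is exact, because the Koszul complex
\[
SU\otimes\Lambda V=(SU\otimes\Lambda U)\otimes\Lambda V_0
\]
is exact wherever the degree in $SU$ is positive.

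The quotient of $\sM(n)$ by the image of $\sP(n)$ has terms $T_j\otimes\Lambda^{n-j}V$ for $j\ge2$, and last term $\Lambda^nV_0$. So the cokernel of $\sP(n)\to\sM^\circ(n)$ is the direct sum of the spaces
\[
\sB_j(F)\otimes\Lambda^lV_0\otimes S^kU\otimes\Lambda^rU
\]
with $j\ge2$, $k+r>0$ and $j+l+k+r=n$. Filter it by $j$. On the graded pieces the differential is, up to sign, the Koszul differential of $SU\otimes\Lambda U$. This is exact for $k+r>0$. Hence the cokernel is acyclic as well.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

\begin{prop}\label{prop:faithful}
The map $\rho_n$ induces an isomorphism $\sB_n(K|m)\cong M_n$.
\end{prop}

\begin{proof}
We use induction on $n$. The map $\spe$ factors through $\rho_n$. So does $\delta$, directly for $n=2$ and by the inductive hypothesis for $n\ge3$.

For $s\in S^{n-1}V\otimes V$, let $f_s\in S^nV$ be $1/n$ times its image under multiplication. By Euler's identity $f_{\partial f}=f$. So the linear map
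\[
E_n\to(O/I^n)[\lambda],\qquad(s,y)\mapsto(y-\epsilon(f_s))_0,
\]
kills $\kappa(S^nV)$. It sends $e_n(a)$ to $\li_n(a)$. Thus $\li_n$ also factors through $\rho_n$, and $\ker\rho_n$ consists of relations.

Conversely, suppose that $\xi$ is killed by $\delta$, $\spe$ and $\li_n$. Then $\rho_n(\xi)$ is a cocycle of degree one in $\sM^\circ(n)$. By proposition~\ref{prop:qis} it is the image of some $y\in P_n$ with $\partial y=0$. The map $\partial$ is injective on $tO/I^{n-k}\otimes S^kV$ for $1\le k<n$, so $y=y_0$. As $n\ge2$, the first coordinate of $y$ in $E_n$ is zero. Therefore $y=\li_n(\xi)=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Propositions~\ref{prop:faithful}, \ref{prop:qis} and \ref{prop:Poincare} give quasi-isomorphisms
\begin{equation}\label{eqn:zigzag}
\Gamma^\circ(K|m,n)\cong\sM^\circ(n)\longleftarrow\sP(n)\xrightarrow{\ \pi\ }\sD(n).
\end{equation}
Lemma~\ref{lem:dR} now gives the cohomology.

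To identify the classes, let $j=n-i+1$ and $a=ct^w$ with $\lfloor w/m\rfloor=j-1$. Then $a\in I^{j-1}$, so $\phi\an a=a$ in $P_j$. The element $a\otimes\bar x_1\wedge\dots\wedge\bar x_{i-1}$ is a cocycle of $\sP(n)$. Its image under $\pi$ is
\[
ct^wd\log x_1\wedge\dots\wedge d\log x_{i-1}.
\]
If $j\ge2$, then $a^2\in I^j$, so $e_j(a)=\phi\an a$ by \eqref{eqn:small}. If $j=1$, then $a\in tA$ corresponds to $\ov{\exp(a)}\in U$. In both cases the image in $\Gamma^\circ(K|m,n)$ is the stated cocycle.
\end{proof}

\section{Relative $K$-theory and functional equations}\label{sec:applications}

\subsection{Relative $K$-theory}
We use the following known description. By Goodwillie's theorem \cite{Goodwillie} and its compatibility with Adams operations \cite{Ca1,CHW},
\[
K_{2n-i}(A,(t))^{(n)}\cong HC^{(n-1)}_{2n-i-1}(A,(t)).
\]
By the formula of Feigin--Tsygan for complete intersections \cite{FT}, the right side is $H^i$ of the part $\sD'(n)$ of positive exponent of
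\[
F[t]/(t^{nm})\to\Omega^1_{F[t]}/(t^{(n-1)m})\to\dots\to\Omega^{n-1}_{F[t]}/(t^m).
\]
Here the complex is placed in degrees $1,\dots,n$, and $dt$ has exponent one.

\begin{cor}\label{cor:K}
The summands with $m\nmid w$ in theorem~\ref{thm:main} form a copy of $K_{2n-i}(A,(t))^{(n)}$. There is exactly one further summand $\Omega_F^{i-1}$ if $i<n$, and none if $i=n$.
\end{cor}

\begin{proof}
The natural map $\sD'(n)\to\sD(n)$ is an isomorphism in exponents not divisible by $m$. Suppose $w=(n-j)m$ with $1\le j<n$. In exponent $w$, the complex $\sD'(n)$ consists of $\sD(n)$ followed by the single term $t^wd\log t\wedge\Omega_F^{j-1}$. The differential maps $t^w\Omega_F^{j-1}$ isomorphically onto this term, so $\sD'(n)$ is acyclic in this exponent. For $w\ge nm$ both complexes vanish. Now apply \eqref{eqn:zigzag} and lemma~\ref{lem:dR}.
\end{proof}

The additional summand comes from allowing logarithmic poles. Compare \cite{PO} for logarithmic truncated polynomial rings in characteristic $p$.

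\subsection{Congruences and explicit relations}
We first justify the name ``modulus''.

\begin{prop}
If $a/b$ and $(1-a)/(1-b)$ lie in $1+I$, then $\{a\}_n=\{b\}_n$ in $\sB_n(K|m)$.
\end{prop}

\begin{proof}
The maps $\tau_n$ and $s_n$ agree on $a$ and $b$. By proposition~\ref{prop:faithful}, it remains to show that $\sL_n(a)\equiv\sL_n(b)$ modulo $\fn^n$.

Write $b=a\exp(g)$ with $g\in I$. The second hypothesis gives $ag/(1-a)\in I$. Put $a_z=a\exp(zg)$ for a variable $z$. Then
\[
(1-a_z)/(1-a)\in1+t^mF[z][[t]],
\]
so the $L_j(a_z)$ are defined in $F[z][[t]][\lambda]$.

Set $L_0(a_z)=a_z/(1-a_z)$. We claim that $dL_j(a_z)/dz=gL_{j-1}(a_z)$. For $j=1$ this is immediate. For $j\ge2$ both sides are normalized, and by induction they have the same image under $\theta$. Since $\ell(a_z)=\ell(a)-zg$, we get
\[
\frac{d}{dz}\sL_n(a_z)=gL_0(a_z)\frac{\ell(a_z)^{n-1}}{(n-1)!}.
\]
Here $gL_0(a_z)$ is divisible by $t^m$. So the component of the right side in $S^kV$ is divisible by $t^{m(n-k)}$. Integrate coefficientwise from $z=0$ to $z=1$.
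\end{proof}

For $0\ne a\in tO$ put $[a]_n=\sum_k\mu(k)k^{-n}\{a^k\}_n$, where $\mu$ is the M\"obius function. The sum is finite.

\begin{cor}
Let $J\subset B/\fa^n$ be the ideal generated by $\an t$. Let $Q$ be the span of the products $\log\an{x_1}\cdots\log\an{x_n}$ with $x_j\in1+tO$. Then $Q\subset J$, and $\an a\mapsto[a]_n$ identifies $J/Q$ with the subspace of $\sB_n(K|m)$ spanned by the arguments in $tO$.
\end{cor}

\begin{proof}
For $x\in1+tO$ the element $\an x$ is unipotent in $B/\fa^n$, and $\phi(\log\an x)=\epsilon(\bar x)$. So $\phi(Q)=\kappa(S^nU)$. Now combine propositions~\ref{prop:monoid}, \ref{prop:structure} and \ref{prop:faithful} with M\"obius inversion in \eqref{eqn:small}.
\end{proof}

In particular we obtain functional equations in every weight. Take $0\neq a\in tO$ and $y_1,\dots,y_n\in O\setminus\{0,1\}$, and expand
\[
\an a\prod_{j=1}^n\bigl(\an{y_j}+\an{1-y_j}-\an1\bigr).
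\]
Replacing each $\an b$ by $[b]_n$ gives a sum of $3^n$ terms which vanishes for every modulus.

\subsection{Change of modulus}

\begin{cor}\label{cor:limit}
(1) For $m'\ge m$, the identity of $K^\flat$ induces a surjection $\Gamma(K|m',n)\to\Gamma(K|m,n)$. If $m'\ge2m$, the induced map on $H^i(\Gamma^\circ)$ is zero for $i<n$.

(2) If $\xi\in\Q[K^\flat]$ is killed by $\spe$, and by $\delta$ at modulus $2m$, then $\xi=0$ in $\sB_n(K|m)$. In particular $\sB_n(K|m)$ is a quotient of Goncharov's group $\sB_n(K)$.

(3) The complex $\varprojlim_m\Gamma^\circ(K|m,n)$ has cohomology only in degree $n$. There it equals $\prod_{w\ge1}\Omega_F^{n-1}$.
\end{cor}

\begin{proof}
Mark the objects attached to $m'$ with a prime. Define an $O[\lambda]$-algebra map $\Sigma'[\lambda]\to\Sigma[\lambda]$ by $\bar x'\mapsto\ell(\tilde x')$. It sends $\ell'(x)$ to $\ell(x)$ and $\fn'$ into $\fn$. Hence it preserves $\sL_n(a)$ and $\epsilon(\bar x)=\ell(x)+\log x$. Thus $\rho_n$ factors through $\rho'_n$, and we obtain the surjection.

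Suppose $m'\ge2m$, $j\ge2$ and $w\ge(j-1)m'$. Then $ct^w\in I^j$, so $\{ct^w\}_j=0$ at modulus $m$. By theorem~\ref{thm:main} this proves (1).

The first statement of (2) is the case $i=1$ of (1). The second follows by induction on $n$, using Goncharov's specialization homomorphism $\sB_n(K)\to\sB_n(F)$ \cite{G1}. Statement (3) follows from (1), theorem~\ref{thm:main} and the Mittag-Leffler condition.
\end{proof}

By R\"ulling's theorem \cite{Ru}, the group in (3) is the limit over $m$ of the additive Chow groups of zero-cycles $\mathrm{TCH}^n(F,n;m)$.

\section{Nondegenerate arguments}\label{sec:nondegenerate}

In low weights, explicit identities for polylogarithms are usually found among arguments $y$ for which $y$ and $1-y$ factor into linear forms. We show that such arguments cannot replace the degenerate ones in high weight.

Take $m=2$, $k=n-1$ and $F=\mathbb C(x_1,\dots,x_k)$. Let $\beta_n\in\sB_n(K|2)$ be the class of
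\[
\phi\Bigl(\an t\prod_{j=1}^k\bigl(\an{x_j}+\an{1-x_j}-\an1\bigr)\Bigr)
=t\prod_{j=1}^k\bigl(x_j\otimes\bar x_j+(1-x_j)\otimes\ov{1-x_j}\bigr).
\]
This element is of first order in $t$ and does not involve $\bar t$. For $n=2$ it is Cathelineau's element \cite{Ca2}.

\begin{prop}
If $n\ge7$, then $\beta_n$ is not a linear combination of symbols $\{a\}_n$ for which $a(0)$ and $1-a(0)$ are both nonzero products of integer powers of polynomials of degree at most one.
\end{prop}

\begin{proof}
Let $\Delta$ be the symmetric $F$-multilinear form on $k\times k$ matrices with $\Delta(X,\dots,X)=\det X$. For $y\in F^\times$, let $\Hs(\bar y)$ be the Hessian matrix of the usual logarithm of $y$ with respect to $x_1,\dots,x_k$. Extend $\Hs$ to $V$ by zero on $\bar t$ and $U$. Let $c:V\to U=tF\cong F$ be the projection. Define $\Phi:S^kV\otimes V\to F$ by
\[
\Phi(v^k\otimes v')=c(v')\det\Hs(v)-c(v)\,\Delta(\Hs(v'),\Hs(v),\dots,\Hs(v)).
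\]
It vanishes for $v=v'$, so it kills $\partial S^nV$. By proposition~\ref{prop:faithful}, $\{a\}_n\mapsto\Phi(s_n(a))$ is well defined on $\sB_n(K|2)$.

Its value on $\beta_n$ is $\Delta(X_1,\dots,X_k)$, where
\[
X_j=x_j\Hs(\bar x_j)+(1-x_j)\Hs(\ov{1-x_j}).
\]
The only nonzero entry of $X_j$ is $-1/(x_j(1-x_j))$, in position $(j,j)$. So this value is nonzero.

Now let $a$ be as in the statement, and put $y=a(0)$. If $y$ is constant, then $\Phi(s_n(a))=0$. Otherwise the Stein factorization of $y$ is a pencil on $\mathbb P^k$ with irreducible general member, and at least three of its members are unions of hyperplanes. By the theorem of Pereira and Yuzvinsky \cite{PY}, such a pencil is a linear pull-back of a pencil on $\mathbb P^4$. Thus $y$ is a function of five affine-linear forms. Since $k\ge6$, the matrices $\Hs(\bar y)$ and $\Hs(\ov{1-y})$ have a common nonzero kernel. Hence $\Phi(s_n(a))=0$ again.
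\end{proof}

\end{document}
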